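\documentclass{amsart}
\usepackage[body={6in, 8.6in}, a4paper]{geometry}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\newcommand{\eins}{\boldsymbol{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
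\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nv}{\mathrm{N}v}

\begin{document}

\title[Heegner points and Tamagawa numbers]{On Heegner points and equivariant Tamagawa numbers over Hilbert $p$-class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elliptic curve over $\QQ$, $p$ an odd prime and $F$ the Hilbert $p$-class field of an imaginary quadratic field $K$. Burns, Macias Castillo and Wuthrich verified the $p$-component of the equivariant Tamagawa number conjecture for $A$ and $F/\QQ$ when, among other conditions, the Heegner point in $A(K)$ is not divisible by $p$. We give a short proof of their theorem. It consists of a determinant computation over the commutative local ring $\ZZ_p[\Gal(F/K)]$, followed by the extraction of a square root. The passage from $K$ to $\QQ$ also requires one central $L$-value to be a $p$-adic unit, and we deduce this from a Jochnowitz congruence.
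\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an elliptic curve over $\QQ$ and $F$ a finite Galois extension of $\QQ$ with group $G$. The equivariant Tamagawa number conjecture \cite[Conjecture 4]{BF} for the pair $\bigl(h^1(A_{/F})(1),\ZZ[G]\bigr)$ concerns the leading terms at $s=1$ of the twists $L(A,\psi,s)$ by the irreducible characters of $G$. Its component at a prime $p$, or `eTNC$_p$', predicts this family of numbers up to the reduced norm of a unit of $\ZZ_p[G]$.

The first verification of eTNC$_p$ in which $A(F)$ is infinite and $G$ is non-abelian of order divisible by $p$ is the following theorem of Burns, Macias Castillo and Wuthrich \cite[Theorem 1.1]{BMW}. The purpose of this article is to prove it more simply.

\begin{theorem}\label{main}
Let $K$ be an imaginary quadratic field and $p$ an odd prime that does not ramify in $K$. Let $F$ be the Hilbert $p$-class field of $K$ and put $G=\Gal(F/\QQ)$. Let $A$ be an elliptic curve over $\QQ$, of conductor $N$, for which the hypotheses of \S\ref{hyp} hold, and suppose that
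\begin{enumerate}
\item[(i)] every prime divisor of $N$ splits in $K$;
\item[(ii)] $\Gal(K(A[p])/K)\cong\GL_2(\FF_p)$;
\item[(iii)] $L(A_{/K},s)$ vanishes to order one at $s=1$;
\item[(iv)] the Heegner point $y_K$ does not lie in $pA(K)$.
\end{enumerate}
Then eTNC$_p$ holds for $\bigl(h^1(A_{/F})(1),\ZZ[G]\bigr)$.
\end{theorem}

In \cite{BMW} this result is derived from a general reinterpretation of eTNC$_p$ for abelian varieties. That route passes through refined Euler characteristics over non-commutative rings, the theory of Fontaine and Messing, the relation of Galois--Gauss sums to rings of integers, the theorem of Fr\"ohlich and Queyrut, non-commutative Fitting invariants, Dress induction and the structure theorems of \cite{BMW2}. Burns and Macias Castillo later strengthened those computations and extended the application to Heegner points \cite[\S12]{BM}. For an Iwasawa-theoretic approach to related conjectures see Castella and Sano \cite{CS}.

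We keep from \cite{BMW} the idea of combining the theorems of Gross--Zagier and Kolyvagin, but need none of the other tools just listed. The reason is that we compute over $K$. The extension $F/K$ is unramified and its group ring over $\ZZ_p$ is commutative and local. Bases of modules can therefore be recognised from their traces, and units from their augmentations. This gives eTNC$_p$ for $F/K$ directly from its definition (\S\ref{overK}). The passage to $F/\QQ$ then amounts to taking a square root in a pro-$p$ group (\S\ref{final}).

\begin{remark}\label{gap}
Theorem \ref{main} contains the $p$-part of the Birch and Swinnerton-Dyer formula over $\QQ$, both for $A$ and for its twist by $K$. In \cite[\S6.1]{BMW} these two formulas are inferred from the formula over $K$. As far as we can see, the latter gives only their product. We therefore prove the formula for the curve of rank zero in \S\ref{rankzero}. That section has no counterpart in \cite{BMW}, and a reader who grants this point can omit it. Its conclusion also follows from the cyclotomic main conjecture \cite{SU} under further hypotheses, and from the result announced in \cite{OAI} in general. We use neither.
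\end{remark}

\begin{remark}
Several of the ideas below have precedents. The descent in Proposition \ref{mw} is of a familiar kind (compare \cite[Corollary 2.10]{BMW2} and \cite{MN}), and Lemma \ref{local} is an equivariant form of the classical computation of the volume of a group of local points. The argument of \S\ref{final} replaces an injectivity theorem for restriction maps, due to Breuning \cite{Br} and extended in \cite[Lemma 5.12]{BMW}. In \S\ref{rankzero}, the idea of reducing a Heegner point at an inert prime and applying the formula of Gross is the `Jochnowitz congruence' of Bertolini and Darmon \cite{BD} (see also Vatsal \cite{Va2}). The comparison of modular symbols of congruent forms by means of multiplicity one is as in \cite{Va1}. What we add there is the separation of the two factors of the $L$-value over $K$.
\end{remark}

\section{Notation and setting}

We regard number fields as subfields of $\CC$ and write $\tau$ for complex conjugation. We fix an arbitrary isomorphism $\CC\cong\CC_p$ and use it without mention. Put
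\[ P=\Gal(F/K),\qquad R=\ZZ_p[P],\qquad u=|\cO_K^\times|/2, \]
and let $D$ be the discriminant of $K$. Then $G=P\rtimes\langle\tau\rangle$, with $\tau$ acting by inversion. The irreducible characters of $G$ are the trivial character $\eins$, the quadratic character $\epsilon$ of $K$, and the characters $\Ind\chi=\Ind\bar\chi$ induced from the non-trivial characters $\chi$ of $P$. The ring $R$ is local, and an element of $R$ is a unit exactly when its augmentation is.

For an abelian group $W$ we write $W_p=\ZZ_p\otimes W$, and $W^\wedge$ for the pro-$p$ completion. For a $\ZZ_p$-module $W$ we write $W^*$ and $W^\vee$ for its linear and Pontryagin duals.

\subsection{The conjecture}\label{conj}
For a finite group $\Gamma$, the relative $K$-group $K_0(\ZZ_p[\Gamma],\CC_p[\Gamma])$ is the group of families $(x_\psi)_\psi$ in $\CC_p^\times$, indexed by the irreducible characters of $\Gamma$, modulo the reduced norms $\Nrd(a)=(\det_\psi(a))_\psi$ of the units $a$ of $\ZZ_p[\Gamma]$. For a Galois extension $k'/k$ with group $\Gamma$, let $T\Omega(A,k'/k)$ be the image in this group of the equivariant Tamagawa number of \cite{BF}. Then eTNC$_p$ asserts that each $L(A,\psi,s)$ vanishes at $s=1$ to order the multiplicity of $\psi$ in $\CC\otimes A(k')$, and that $T\Omega(A,k'/k)$ is trivial. We recall the definition of $T\Omega(A,F/K)$ in \S\ref{euler}. Beyond this we need two general properties.

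\begin{enumerate}
\item[(T1)] Let $x=(x_\psi)_\psi$ represent $T\Omega(A,F/\QQ)$. Then $T\Omega(A,F/K)$ is represented by the element $\res(x)$ of $\CC_p[P]^\times$ that has value $x_{\eins}x_\epsilon$ at the trivial character and $x_{\Ind\chi}$ at every other character $\chi$. For $\psi\in\{\eins,\epsilon\}$, the number $x_\psi$ represents $T\Omega(A^\psi,\QQ/\QQ)$, where $A^\psi$ is the twist of $A$ by $\psi$. This is the functoriality of the conjecture \cite[Theorem 4.1, Proposition 4.1]{BF}.
\item[(T2)] Let $B$ be an elliptic curve over $\QQ$ with real N\'eron period $\Omega_B$ and Tamagawa numbers $c_\ell(B)$. Suppose that $B(\QQ)$ and $\sha(B_\QQ)$ are finite and $L(B,1)\ne0$. Then $T\Omega(B,\QQ/\QQ)$ is trivial if and only if $L(B,1)/\Omega_B$ has the same $p$-adic valuation as $|\sha(B_\QQ)|\,|B(\QQ)|^{-2}\prod_\ell c_\ell(B)$. See \cite{Ki} or \cite[\S3.1]{Ve}.
\end{enumerate}

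\subsection{Heegner points}\label{heegner}
Let $f$ be the newform of $A$, with Fourier coefficients $a_n$, and let $\varphi\colon X_0(N)\to A$ be a modular parametrisation with $\varphi(\infty)=0$. Fix a N\'eron differential $\omega$ of $A$, with period lattice $\Lambda\subset\CC$, and define $c$ by $\varphi^*\omega=c\cdot2\pi i f(z)\,dz$. In terms of the Petersson norm $(f,f)=\iint_{X_0(N)}|f|^2\,dx\,dy$ one has
\begin{equation}\label{degree}
4\pi^2c^2(f,f)=\deg(\varphi)\vol(\CC/\Lambda).
\end{equation}

By (i) there is an ideal $\fn$ with $\cO_K/\fn\cong\ZZ/N\ZZ$. For $M\mid N$ put $\fn_M=\fn+M\cO_K$, and let $Z_M$ be the $K$-rational divisor on $X_0(M)$ that is the sum of the points $(\CC/\fa\to\CC/\fa\fn_M^{-1})$ over the ideal classes $[\fa]$ of $K$. We write $w_M$ for the Fricke involution, and $\pi_d$ for any degeneracy map induced by $z\mapsto dz$. The map $\pi_d$ translates ideal classes by $\fn_d^{-1}$, while $\tau$ and $w_M$ both permute the classes and replace $\fn_M$ by its conjugate. Hence
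\begin{equation}\label{compat}
\pi_{d*}Z_N=Z_M\quad(d\mid N/M),\qquad \tau Z_M=w_MZ_M.
\end{equation}

Let $y\in A(F)$ be the trace of $\varphi(\CC/\cO_K\to\CC/\fn^{-1})$ from the Hilbert class field. Its trace to $K$ is $y_K$. For a character $\chi$ of $P$ put $y_\chi=\sum_{g\in P}\chi(g)\,gy$. We use the following two theorems, in forms that hold for every discriminant $D$.

\begin{theorem}[Gross--Zagier \cite{GZ}; see {\cite[Theorem 1.1]{CST}}]\label{gz}
Assume \textup{(i)}. For every character $\chi$ of $P$ one has $L(A_{/K},\chi,1)=0$ and
\[ L'(A_{/K},\chi,1)=\frac{8\pi^2(f,f)}{u^2\sqrt{|D|}\,\deg(\varphi)}\,\langle y_\chi,y_{\bar\chi}\rangle_K, \]
where $\langle\ ,\ \rangle_K=|P|^{-1}\langle\ ,\ \rangle_F$ is the $\CC$-bilinear N\'eron--Tate pairing relative to $K$.
\end{theorem}

\begin{theorem}[Kolyvagin \cite{Ko}; see {\cite[Theorem 6.7(1)]{MN}}]\label{kol}
Assume \textup{(i)} and \textup{(iv)}, that $p\nmid 2D$ and that $A[p]$ is irreducible. Then $A(K)_p=\ZZ_p\,y_K\cong\ZZ_p$ and $\sha(A_K)[p]=0$.
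\end{theorem}

For a newform $h$ of level $M\mid N$, let $\nu_h$ be its eigenvalue under $w_M$. For $\psi\in\{\eins,\epsilon\}$ the sign in the functional equation of $L(h,\psi,s)$ is $-\nu_h\psi(-M)=-\nu_h\psi(\tau)$. Put $\nu=\nu_f$, and name the two linear characters $\rho$ and $\rho'$ in such a way that $\rho(\tau)=-\nu$ and $\rho'(\tau)=\nu$. Then
\begin{equation}\label{sign}
L(h,\rho',1)=0\quad\text{whenever }\nu_h=\nu.
\end{equation}
The class of the divisor $(0)-(\infty)$ has finite order, so \eqref{compat} shows that $\tau y_K-\nu y_K$ is a torsion point.

\section{The hypotheses}\label{hyp}

The remaining hypotheses of Theorem \ref{main}, with the labels that they have in \cite{BMW}, are these:
\begin{enumerate}
\item[(a)] $A(K)$ has no point of order $p$;
\item[(b)] the Tamagawa numbers of $A_{/K}$ are prime to $p$;
\item[(c)] the reduction of $A_{/K}$ is good above $p$, that is, $p\nmid N$;
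\item[(e)] the prime divisors of $N$ are unramified in $F$;
\item[(f)] at each place of $K$ dividing $D$, the number of points of the reduction of $A$ is prime to $p$;
\item[(g)] $\sha(A_F)$ is finite.
\end{enumerate}
From now on we assume all the hypotheses of Theorem \ref{main}.

\begin{remark}
Conditions (a) and (e) follow from (ii) and (i). We shall not use (f) or (iii).
\end{remark}

\begin{lemma}\label{manin}
The map $\varphi_*\colon T_p(J_0(N))\to T_p(A)$ is surjective, and $c$ and $u$ are $p$-adic units.
\end{lemma}

\begin{proof}
If the map were not surjective, it would vanish modulo $p$, because $A[p]$ is irreducible. The homomorphism $J_0(N)\to A$ would then be divisible by $p$, contrary to (iv). So this homomorphism is the optimal quotient followed by an isogeny of degree prime to $p$. As $p\nmid2N$, the Manin constant of the optimal quotient is prime to $p$ \cite[Corollary 4.1]{Ma}, and hence so is $c$. Finally $u\le2$ unless $D=-3$, in which case $u=3\neq p$.
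\end{proof}

\section{The Euler characteristic over \texorpdfstring{$K$}{K}}\label{overK}

\subsection{The Mordell--Weil group}

\begin{lemma}\label{free}
Let $W$ be an $R$-module that is free of finite rank over $\ZZ_p$. Let $w_1,\dots,w_r$ be elements whose traces $\sum_{g\in P}gw_i$ are linearly independent in $W/pW$. Then $\dim W/pW\ge r|P|$, and if equality holds the $w_i$ form an $R$-basis of $W$.
\end{lemma}

\begin{proof}
By assumption, the kernel of the map $\FF_p[P]^r\to W/pW$ given by the $w_i$ contains no non-zero $P$-invariant vector. Since $P$ is a $p$-group, this kernel is zero. If the dimensions agree, then $R^r\to W$ is bijective modulo $p$, and so is bijective.
\end{proof}

\begin{proposition}\label{mw}
The $R$-module $A(F)_p$ is free with basis $y$, and $\sha(A_F)[p]=0$.
\end{proposition}

\begin{proof}
By (a) we have $A(F)[p]^P=0$, and so $A(F)[p]=0$. Restriction therefore identifies $H^1(K,A[p])$ with $H^1(F,A[p])^P$. For a finite place $v$ of $K$, the classes in $H^1(K_v,A)$ that split over an unramified extension form a group whose order is the Tamagawa number at $v$ \cite[Proposition I.3.8]{Mi}. It follows from (b) that the Selmer groups of $A[p]$ satisfy $\Sel^{(p)}(A_F)^P=\Sel^{(p)}(A_K)$.

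This space has dimension one by Theorem \ref{kol}. By Nakayama's lemma the dual of $\Sel^{(p)}(A_F)$ is then a cyclic $\FF_p[P]$-module, and so
\[ \dim A(F)/pA(F)+\dim\sha(A_F)[p]=\dim\Sel^{(p)}(A_F)\le|P|. \]
The trace $y_K$ of $y$ is non-zero in $A(F)/pA(F)$, by (iv) and the injectivity of restriction. Both claims now follow from Lemma \ref{free}.
\end{proof}

\begin{corollary}\label{orders}
The character $\rho$ does not occur in $\CC\otimes A(F)$, and $L(A,\rho,1)\neq0$. Every other irreducible character $\psi$ of $G$ occurs once, and $L(A,\psi,s)$ has a simple zero at $s=1$.
\end{corollary}

\begin{proof}
The restriction of $\CC\otimes A(F)$ to $P$ is the regular representation, and $G$ acts on the line through $y_K$ by $\rho'$. This gives the multiplicities. Each $y_\chi$ is non-zero, so each $L(A_{/K},\chi,s)$ has a simple zero by Theorem \ref{gz}. When $\chi$ is trivial, \eqref{sign} shows that the zero belongs to the factor $L(A,\rho',s)$.
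\end{proof}

\subsection{The determinant of cohomology}\label{euler}
We write $\Det$ for the determinant of a perfect complex of $R$-modules, so that $\Det^{-1}(R/aR)=aR$ for a non-zero-divisor $a$. Put $F_v=F\otimes_KK_v$ and $\Lambda_F=\bigoplus_{w\mid\infty}H_1(A(F_w),\ZZ)$.

The conjecture for $F/K$ concerns the perfect complex $C=R\Gamma_c(\cO_F[1/Np],T_p(A))$. Let $C_f$ be the Selmer complex whose local conditions at the places dividing $Np$ are the images of the Kummer maps. By construction there is an exact triangle
\begin{equation}\label{triangle}
C\longrightarrow C_f\longrightarrow\Lambda_{F,p}[0]\oplus\bigoplus_{v\mid Np}A(F_v)^\wedge[-1]\longrightarrow C[1].
\end{equation}
By (g) and Poitou--Tate duality, $C_f$ has cohomology $A(F)_p$, $\Sel_{p^\infty}(A_F)^\vee$ and $A(F)[p^\infty]^\vee$ in degrees $1$, $2$ and $3$, and none in other degrees (see \cite[I, \S\S4, 6]{Mi} and \cite[pp.~86--87]{BF96}). By Proposition \ref{mw} these groups are $A(F)_p$, $A(F)_p^*$ and $0$. Lemma \ref{local} below shows that each $A(F_v)^\wedge$ is perfect. Hence
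\begin{equation}\label{det}
\Det^{-1}C=\Det A(F)_p\otimes\Det^{-1}A(F)_p^*\otimes\Det\Lambda_{F,p}\otimes\bigotimes_{v\mid Np}\Det^{-1}A(F_v)^\wedge.
\end{equation}
All of these modules become free after inverting $p$, so the order of the factors matters only up to the units $\pm1$.

Now extend scalars to $\CC_p$. The pairing $\langle\ ,\ \rangle_F$ identifies $A(F)_p$ with $A(F)_p^*$. Integration of $\omega$ identifies $\Lambda_F$ with $F$, and the logarithm attached to $\omega$ identifies $\bigoplus_{v\mid Np}A(F_v)^\wedge$ with $F$. Thus \eqref{det} gives an isomorphism $\vartheta\colon\CC_p\otimes_{\ZZ_p}\Det^{-1}C\cong\CC_p[P]$.

Let $\mathcal L\in\CC_p[P]^\times$ have as its value at $\chi$ the leading term at $s=1$ of $L(A_{/K},\chi,s)$, deprived of its Euler factors at the places dividing $Np$. Conjugation by $\tau$ shows that the values at $\chi$ and $\bar\chi$ agree, so no convention on contragredients is needed. By the definitions in \cite[\S\S3.4, 4.3]{BF}, the class $T\Omega(A,F/K)$ is trivial if and only if
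\begin{equation}\label{etncK}
\vartheta(\Det^{-1}C)=\mathcal L\cdot R.
\end{equation}
(The Bloch--Kato exponential used in \cite{BF} is the inverse of our logarithm \cite[Example 3.11]{BK}. Also, in \cite{BF} the Euler factors at the places dividing $Np$ are incorporated in both $\vartheta$ and $\mathcal L$, which does not affect the equality.)

\begin{theorem}\label{thmK}
The class $T\Omega(A,F/K)$ is trivial.
\end{theorem}

\begin{proof}
For $v\mid Np$ let $\sigma_v\in P$ be the Frobenius element, and let $1-a_vT+\delta_v\Nv\,T^2$ be the Euler polynomial of $A_{/K}$ at $v$. Here $\delta_v=1$ if $v\mid p$ and $\delta_v=0$ if $v\mid N$. Put
\[ E_v=1-\frac{a_v\sigma_v}{\Nv}+\frac{\delta_v\sigma_v^2}{\Nv},\qquad
\Omega=\frac{2\vol(\CC/\Lambda)}{\sqrt{|D|}},\qquad
\mathcal R=\sum_{g\in P}\langle y,gy\rangle_F\,g. \]
Let $y^*$ be the $R$-basis of $A(F)_p^*$ that takes the value $1$ on $y$ and $0$ on its other conjugates. The height pairing sends $y$ to $\mathcal Ry^*$. Together with Lemmas \ref{period} and \ref{local} below, this gives
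\[ \vartheta(\Det^{-1}C)=\mathcal R\,\Omega\prod_{v\mid Np}E_v\cdot R. \]
On the other hand $\chi(\mathcal R)=\langle y_\chi,y_{\bar\chi}\rangle_K$ for every $\chi$. So Theorem \ref{gz} and \eqref{degree} give
\[ \mathcal L=(cu)^{-2}\,\mathcal R\,\Omega\prod_{v\mid Np}E_v. \]
Since $cu$ is a $p$-adic unit, \eqref{etncK} follows.
\end{proof}

\subsection{The local terms}

\begin{lemma}\label{period}
The $R$-modules $\Lambda_{F,p}$ and $\cO_{F,p}$ are free, and integration of $\omega$ carries $\Det\Lambda_{F,p}$ to $\Omega\cdot\Det\cO_{F,p}$.
\end{lemma}

\begin{proof}
Since $F/K$ is unramified, there is an element $\theta$ of $\cO_F$ whose trace to $K$ is $1$. Let $b_1,b_2$ be a $\ZZ$-basis of $\cO_K$. By Lemma \ref{free}, $b_1\theta,b_2\theta$ is an $R$-basis of $\cO_{F,p}$.

The resolvent $r(a)=\sum_{g\in P}g(a)g^{-1}$ identifies $\RR\otimes_\QQ F$ with $\CC[P]$. It takes the image of $\Lambda_F$ to $\bigoplus_g\Lambda g$, and $b_i\theta$ to $b_i\,r(\theta)$. Now $\Omega$ is the ratio of the covolumes of $\Lambda$ and $\cO_K$. It therefore suffices to show that the $\RR[P]$-determinant of multiplication by $r(\theta)$ is a unit of $R$. This determinant is $n=r(\theta)\overline{r(\theta)}\in\cO_F[P]$, where the bar conjugates coefficients.

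Let $G$ act on coefficients. An element $g$ of $P$ multiplies $r(\theta)$ by $g$. Since $g\tau=\tau g^{-1}$, it multiplies $\overline{r(\theta)}$ by $g^{-1}$. The element $\tau$ exchanges the two factors. Hence $n\in\ZZ[P]$. Its augmentation is $1$, so it is a unit of $R$.
\end{proof}

\begin{lemma}\label{local}
For $v\mid Np$ the $R$-module $A(F_v)^\wedge$ is perfect. If $v\mid N$, then it is finite and $\Det^{-1}A(F_v)^\wedge=E_vR$. If $v\mid p$, then the logarithm carries $\Det^{-1}A(F_v)^\wedge$ to $E_v\cdot\Det^{-1}\cO_{F_v}$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the smooth locus of the reduction of $A$ at $v$, and let $W$ be the $p$-primary part of $\tilde A(\cO_F/v\cO_F)$. As $F/K$ is an unramified $p$-extension, (b) implies that the Tamagawa numbers of $A_{/F}$ are prime to $p$. So $A(F_v)^\wedge=W$ if $v\mid N$. If $v\mid p$ then, as $p$ is odd and unramified in $F$, the logarithm of the formal group gives an exact sequence
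\[ 0\longrightarrow p\,\cO_{F_v}\longrightarrow A(F_v)^\wedge\longrightarrow W\longrightarrow0. \]
The direct summand $\cO_{F_v}$ of $\cO_{F,p}$ is free of rank $[K_v:\QQ_p]$ over $R$, so $\Det^{-1}(p\,\cO_{F_v})=\Nv^{-1}\Det^{-1}\cO_{F_v}$. In both cases it remains to show that $W\cong R/(\Nv\,E_v)$.

If the reduction is additive or supersingular, then $W=0$ and the augmentation of $\Nv\,E_v$ is prime to $p$. Otherwise the geometric $p$-power torsion of $\tilde A$ is $\QQ_p/\ZZ_p$, on which Frobenius acts by a unit $\alpha$. If $\sigma_v$ has order $m$, then $W$ is induced from the $\langle\sigma_v\rangle$-module $\ZZ_p/(\alpha^m-1)$, with $\sigma_v$ acting as $\alpha$. Thus $W\cong R/(\sigma_v-\alpha)$. In the multiplicative case $a_v=\pm1$, $\alpha=a_v\Nv$ and $\Nv\,E_v=-a_v(\sigma_v-\alpha)$. In the ordinary case $\Nv\,E_v=(\sigma_v-\alpha)(\sigma_v-\Nv/\alpha)$, and the second factor is a unit.
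\end{proof}

\section{The central value in rank zero}\label{rankzero}

Let $B=A^\rho$. This section settles the point raised in Remark \ref{gap}.

\begin{theorem}\label{unit}
The number $L(B,1)/\Omega_B$ is a $p$-adic unit.
\end{theorem}

\subsection{An auxiliary prime}
The following choice is standard in Kolyvagin's method (compare \cite[\S9]{Gr2}).

\begin{lemma}\label{prime}
There is a prime $q\nmid6NDp$ whose Frobenius in $\Gal(K(A[p])/\QQ)$ is conjugate to $\tau$, and for which the reduction of $y_K$ is non-zero in $A(\FF_{q^2})/pA(\FF_{q^2})$.
\end{lemma}

\begin{proof}
Put $K'=K(A[p])$ and $K''=K'(p^{-1}y_K)$. The centre of $\Gal(K'/K)$ contains $-1$, so $H^1(K'/K,A[p])=0$. By (iv) and (ii), the Kummer class of $y_K$ therefore restricts to an isomorphism $\kappa\colon\Gal(K''/K')\to A[p]$. Since $\tau y_K\equiv\nu y_K$ modulo $pA(K)$, the field $K''$ is Galois over $\QQ$ and $\kappa((\tau\sigma)^2)=(1+\nu\tau)\kappa(\sigma)$. As $\tau$ has eigenvalues $1$ and $-1$ on $A[p]$, this is non-zero for some $\sigma$. Any large prime with Frobenius $\tau\sigma$ has the required properties.
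\end{proof}

We fix such a prime $q$. It is inert in $K$, and $q\equiv-1$ and $a_q\equiv0$ modulo $p$. Using (ii), we also fix a prime $\ell\nmid Nq$ with $a_\ell\not\equiv\ell+1$ modulo $p$, and put $\eta=T_\ell-\ell-1$.

\subsection{Modular symbols and supersingular points}
For $M\mid Nq$ put $H_M=H_1(X_0(M)(\CC),\ZZ_p)=T_p(J_0(M))$. Let $\TT_M$ be the $\ZZ_p$-algebra generated by all the Hecke operators $T_n$, acting covariantly. For $M\mid N$ let $X_M$ be the module of $\ZZ_p$-divisors of degree zero on the supersingular points of $X_0(M)$ in characteristic $q$. These points are defined over $\FF_{q^2}$. We write $\langle\ ,\ \rangle$ both for the intersection pairing on $H_M$ and for the pairing on $X_M$ given by $\langle s,s'\rangle=\frac12|\Aut(s)|\,\delta_{s,s'}$. For a newform $g$, the subscript $g$ denotes the component, after extension of scalars to $\CC_p$, on which $T_n=a_n(g)$ for all $n$ prime to $Nq$.

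For $\psi\in\{\eins,\epsilon\}$, of conductor $m$, consider the chain $\sum_{a\bmod m}\psi(a)\{a/m,\infty\}$ on $X_0(M)$. Its boundary is supported on the cusps $0$ and $\infty$, which $\eta$ kills, so $\eta$ carries the chain into $H_M$. Similarly, for $M\mid N$ the reduction of $Z_M$ at a fixed place above $q$ is supersingular, and $\eta$ carries it into $X_M$. The operator $\eta$ is invertible on $\QQ_p\otimes H_M$ and $\QQ_p\otimes X_M$. Applying its inverse, we obtain from the chain and the divisor elements
\[ \gamma_{\psi,M}\in\eta^{-1}H_M,\qquad x_M\in\eta^{-1}X_M. \]
For a newform $g$ of level $M$, the Mellin transform gives
\begin{equation}\label{mellin}
\int_{\gamma_{\psi,M}}2\pi i\,g(z)\,dz=-\sqrt{\psi(-1)m}\;L(g,\psi,1).
\end{equation}
From the definition of the chain and from \eqref{compat} we have
\begin{equation}\label{push}
\pi_{d*}\gamma_{\psi,Nq}=\psi(d)\,\gamma_{\psi,M}\quad(d\mid Nq/M),\qquad \pi_{d*}x_N=x_M\quad(d\mid N/M).
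\end{equation}
Note that $\psi(d)=1$ if $d\mid N$, and that $\psi(q)=\psi(\tau)$. We use the following classical results.

\begin{enumerate}
\item[(M1)] \emph{Multiplicity one} \cite[Theorem 5.2(b)]{Ri2}. Since $p\nmid2M$, the module $H_M$ is free of rank two locally at each maximal ideal of $\TT_M$ whose Galois representation is irreducible.
\item[(M2)] \emph{Ihara's lemma} \cite[\S4]{Ri1}, \cite{LO}. The cokernel of $(\pi_{1*},\pi_{q*})\colon H_{Nq}\to H_N^2$ is killed by $\eta$.
\item[(M3)] \emph{The character group} \cite[\S3]{Ri2}. The module $X_M$ is the $p$-completed character group of the toric part of $J_0(Mq)$ at $q$, and $\langle\ ,\ \rangle$ is the monodromy pairing. In particular $X_M$ is a quotient of $H_{Mq}$, compatibly with the decomposition group at $q$ and with homomorphisms of the Jacobians, and dual homomorphisms are adjoint for both pairings. The maps $\pi_{d*}$ and the $T_n$ with $q\nmid n$ act on divisors in the usual way, and $T_q$ acts as Frobenius. The algebra $\TT_{Nq}$ acts on $X_N$ through its $q$-new quotient, which acts faithfully. The cokernel of $X_N\to X_N^*$ is killed by $\eta$.
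\item[(M4)] \emph{The formula of Gross} \cite{Gr1}, \cite[Theorem 1.2]{CST}. For a newform $g$ of level $Mq$ with $M\mid N$,
\[ L(g,1)L(g,\epsilon,1)=\frac{8\pi^2(g,g)}{u^2\sqrt{|D|}}\,\langle x_{M,g},x_{M,g}\rangle. \]
Here Deuring's correspondence identifies the supersingular points with the ideal classes of an Eichler order, and the reduction of $Z_M$ with the special cycle of the cited papers (compare \cite{BD}).
\end{enumerate}

\subsection{The proof of Theorem \ref{unit}}
Let $\fm\subset\TT_{Nq}$ be the ideal generated by $p$, $T_q-\nu$ and the $T_n-a_n$ with $q\nmid n$. Consider the Galois-equivariant map
\[ \lambda=\varphi_*\circ(\pi_{1*}-\nu\pi_{q*})\colon H_{Nq}\longrightarrow T_p(A)/pT_p(A)=A[p]. \]
It is surjective by (M2) and Lemma \ref{manin}. The relations $\pi_{1*}T_q=T_q\pi_{1*}-\pi_{q*}$ and $\pi_{q*}T_q=q\pi_{1*}$ give $\lambda T_q=\nu\lambda$, so $\lambda$ kills $\fm H_{Nq}$. Hence $\fm$ is a maximal ideal, and it does not contain $\eta$.

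Let $\TT$, $H$ and $X$ be the localisations at $\fm$ of $\TT_{Nq}$, $H_{Nq}$ and $X_N$, regarded as direct summands. By (M1), $\lambda$ induces an isomorphism $H/\fm H\cong A[p]$. Let $\gamma,\gamma'\in H$ and $x\in X$ be the projections of $\gamma_{\rho,Nq}$, $\gamma_{\rho',Nq}$ and $x_N$.

The element $\varphi_*\gamma_{\rho,N}$ lies in the part of $T_p(A)$ on which $\tau$ acts as $\rho(\tau)$. By \eqref{mellin} it is $L(B,1)/\Omega_B$ times a generator of this part. Here we use that $p\nmid 2c$ and, if $\rho=\epsilon$, that $\omega/\sqrt D$ is a N\'eron differential of $B$ at $p$. By \eqref{push}, the reduction of $2\varphi_*\gamma_{\rho,N}$ modulo $p$ is $\lambda(\gamma)$. So we must prove that $\gamma\notin\fm H$.

On $H_{Nq}$ and on $X_N$ put $[a,b]=\langle a,w_{Nq}b\rangle$. Every Hecke operator is self-adjoint for these pairings. Let $\overline\TT$ be the $q$-new quotient of $\TT$. By Lemma \ref{gen} below and (M3), $X$ is non-zero and free over $\overline\TT$ with basis $x$, and $[\ ,\ ]$ is perfect on $X$. The functional $t\mapsto[tx,x]$ therefore generates the non-zero $\TT$-module $\overline\TT^*$. By Lemma \ref{new} there is a well-defined $\TT$-linear map
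\[ H\longrightarrow\overline\TT^*,\qquad b\longmapsto\bigl(t\mapsto[t\gamma',b]\bigr). \]
By Lemma \ref{identity} it sends $\gamma$ to a generator. Hence $\gamma\notin\fm H$. It remains to prove the three lemmas.

\begin{lemma}\label{gen}
The $\TT$-module $X$ is non-zero and generated by $x$.
\end{lemma}

\begin{proof}
By (M3), $X/\fm X$ is a quotient of $H/\fm H\cong A[p]$ on which the Frobenius at $q$ acts as $\nu$. This Frobenius has eigenvalues $1$ and $-1$ on $A[p]$, so $\dim X/\fm X\le1$.

Since $T_q^2=1$ on $X_N$, the map $\varphi_*\circ(1+\nu T_q)\colon X_N\to A(\FF_{q^2})/pA(\FF_{q^2})$ kills $\fm X_N$. It sends $\eta x_N$ to the reduction of $2(a_\ell-\ell-1)y_K$, which is non-zero by Lemma \ref{prime}. So $x\notin\fm X$, and Nakayama's lemma applies.
\end{proof}

\begin{lemma}\label{new}
One has $\gamma'_h=0$ for every newform $h$ whose level $M$ divides $N$.
\end{lemma}

\begin{proof}
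We may suppose that $h$ occurs in $H$. It suffices to show that $\nu_h=\nu$. Indeed, the $h$-component of $\gamma_{\rho',M}$ then vanishes by \eqref{sign} and \eqref{mellin}. By Atkin--Lehner theory the maps $\pi_{d*}$ to level $M$ are jointly injective on $h$-components, so the claim follows from \eqref{push}.

Take a $\TT$-eigenvector in $H_h$. One of $\pi_{1*}$ and $\pi_{q*}$ maps it to a non-zero $\TT_N$-eigenvector in $H_{N,h}$. Its eigenvalues define a homomorphism $\TT_N\to\cO$, where $\cO$ is the ring of integers of a finite extension of $\QQ_p$, with residue field $k$ say. The image of $T_n$ in $k$ is $a_n$ for all $n$. (For $n=q$ this holds because the residual representation of $h$ is $A[p]$.) By (M1), $U=H_N\otimes_{\TT_N}\cO$ is free of rank two over $\cO$, and $\varphi_*$ identifies $U\otimes_\cO k$ with $A[p]\otimes k$. By (a), the group $H^1(K,U)$ is torsion-free.

Let $z\in H^1(K,U)$ be the image of the Kummer class of $Z_N-\deg(Z_N)(\infty)$. The map $H_N\to\QQ_p\otimes U$ factors through the $h$-component, and hence through the maps $\pi_{d*}$ to the $h$-component at level $M$. So \eqref{compat} gives $\tau z=\nu_hz$. But $z$ reduces to the Kummer class of $y_K$ in $H^1(K,A[p])\otimes k$. This class is non-zero, and $\tau$ acts on it as $\nu$. Hence $\nu_h=\nu$.
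\end{proof}

\begin{lemma}\label{identity}
One has $[t\gamma',\gamma]=\pm2u^{-2}[tx,x]$ for all $t\in\TT$, with a sign independent of $t$.
\end{lemma}

\begin{proof}
As $\TT$ is a direct factor of $\TT_{Nq}$, the two pairings are $[t\gamma_{\rho',Nq},\gamma_{\rho,Nq}]$ and $[tx_N,x_N]$. We compare the contributions of each newform $g$ that occurs in $H$. If the level of $g$ divides $N$, both are zero, by Lemma \ref{new} and (M3). Suppose then that $g$ has level $Mq$. Riemann's bilinear relations, \eqref{mellin} and (M4) give
\begin{equation}\label{newlevel}
\langle\gamma_{\eins,Mq,g},\gamma_{\epsilon,Mq,g}\rangle=\frac{\sqrt{|D|}\,L(g,1)L(g,\epsilon,1)}{4\pi^2(g,g)}=2u^{-2}\langle x_{M,g},x_{M,g}\rangle.
\end{equation}

We now pass to level $Nq$. The Galois representation $H_{Mq,g}$ is irreducible. So a composite of Hecke operators, Fricke involutions and degeneracy maps that begins and ends at level $Mq$ acts on it as a scalar, and acts on the quotient $X_{M,g}$ as the same scalar. By Atkin--Lehner theory, $H_{Nq,g}$ is the sum of the images of the $\pi_d^*$ with $d\mid N/M$, and the matrix of scalars $(\pi_{d*}\pi_{d'}^*)_{d,d'}$ is invertible. The same then holds for $X_{N,g}$.

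Choose $\xi^*=\sum_dc_d\pi_d^*$ such that $\pi_{d*}\xi^*$ is the scalar $1$ for every $d$. The images of an element of $H_{Nq,g}$ or $X_{N,g}$ under the $\pi_{d*}$ determine it, so \eqref{push} gives
\[ \gamma_{\psi,Nq,g}=\xi^*\gamma_{\psi,Mq,g},\qquad x_{N,g}=\xi^*x_{M,g}. \]
Let $s$ be the scalar by which $(\sum_dc_d\pi_{d*})\,w_{Nq}\,t\,\xi^*$ acts. By adjointness, the two contributions of $g$ are $s\,\langle\gamma_{\rho',Mq,g},\gamma_{\rho,Mq,g}\rangle$ and $s\,\langle x_{M,g},x_{M,g}\rangle$. The claim follows from \eqref{newlevel}, with a sign that depends only on whether $\rho'$ is $\eins$ or $\epsilon$.
\end{proof}

Theorem \ref{unit} is now proved.

\section{The proof of Theorem \ref{main}}\label{final}

The orders of vanishing are correct by Corollary \ref{orders}. Let $x=(x_\psi)_\psi$ represent $T\Omega(A,F/\QQ)$. We must write $x$ as the reduced norm of a unit of $\ZZ_p[G]$.

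We first show that $x_\rho\in\ZZ_p^\times$. By (g), Theorem \ref{kol} and Corollary \ref{orders}, the groups $B(\QQ)$ and $\sha(B_\QQ)$ are finite of order prime to $p$. The Tamagawa numbers of $B$ are also prime to $p$. At the divisors of $N$ this follows from (i) and (b). Any other bad prime of $B$ divides $D$, and its inertia group acts on $B[p]$ through $\epsilon$, so that there is no local point of order $p$. The claim now follows from Theorem \ref{unit}, (T1) and (T2).

By Theorem \ref{thmK} and (T1) we have $\res(x)\in R^\times$. Its augmentation is $x_{\eins}x_\epsilon$, so both $x_{\eins}$ and $x_\epsilon$ lie in $\ZZ_p^\times$. Hence
\[ a=x_{\eins}\,\frac{1+\tau}2+x_\epsilon\,\frac{1-\tau}2 \]
is a unit of $\ZZ_p[G]$. The components of $\Nrd(a)$ at $\eins$, $\epsilon$ and $\Ind\chi$ are $x_{\eins}$, $x_\epsilon$ and $x_{\eins}x_\epsilon$.

The elements of $R$ of augmentation $1$ form a pro-$p$ group. As $p$ is odd, $\res(x)/(x_{\eins}x_\epsilon)$ has a unique square root $b$ in this group. Since $\Ind\chi=\Ind\bar\chi$, the element $\res(x)$ is fixed by the involution $g\mapsto g^{-1}$ of $R$, and by uniqueness so is $b$. Thus $\Nrd(b)$ has component $1$ at $\eins$ and at $\epsilon$, and its component at $\Ind\chi$ is
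\[ \chi(b)\bar\chi(b)=\chi(b)^2=\frac{x_{\Ind\chi}}{x_{\eins}x_\epsilon}. \]
Therefore $x=\Nrd(ab)$, and $T\Omega(A,F/\QQ)$ is trivial. The isomorphism $\CC\cong\CC_p$ was arbitrary, so this proves Theorem \ref{main}. \qed

\end{document}
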